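# Exact Influence Spread in Factorial Time on Bounded Treewidth, with Matching Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known exact algorithms for influence spread in the independent cascade model take $2^{O(w^2)}n$ arithmetic operations on graphs of pathwidth or treewidth $w$. We reduce the dependence on the width to the ordered Bell number $F_{w+1}=2^{w\log w+O(w)}$. Given a tree decomposition of width $w$, we compute all activation probabilities and all greedy marginal gains with $O((n+m)F_{w+1})$ arithmetic operations.

We prove matching conditional lower bounds, already for pathwidth, one seed, and all probabilities $1/2$. Time $w^{(1-\varepsilon)w}n^{O(1)}$ would refute the Strong Exponential Time Hypothesis. Even time $(1-\varepsilon)^wF_w\,n^{O(1)}$ would imply that NEXP does not have non-uniform $\mathrm{NC}^1$ circuits. Unconditionally, our tables have exactly the least possible dimension for a linear summary of two-terminal reachability across a separator.

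## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs. Each arc $e$ is *live* independently with probability $p_e$. For a seed set $S\subseteq V$, let $R_S$ be the set of vertices reachable from $S$ along live arcs. The *influence spread* in the independent cascade model [8] is

$$\sigma(S)=\mathbb E|R_S|=\sum_{v\in V}\Pr[v\in R_S].$$

Some authors do not count the seeds, which changes $\sigma(S)$ by $|S|$. Treewidth and pathwidth refer to the underlying undirected graph. We write $[P]$ for the indicator of a statement $P$, and $\log$ for the binary logarithm.

### 1.1 Previous results

For fixed treewidth, a reachability probability can be computed with linearly many arithmetic operations by a general theorem of Amarilli, Bourhis and Senellart [2]. The bounds with explicit dependence on the width are as follows.

| Source | Decomposition | Output | Operations |
|---|---|---|---|
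| Maehara, Suzuki, Ishihata [12], as analysed in [13] | path | all $\Pr[v\in R_S]$ | $O(mn\,w^2\,2^{w^2})$ |
| Nakamura, Nishino [13] | path | all $\Pr[v\in R_S]$ | $O((m+n)\,w^2\,2^{w^2})$ |
| Požar [14] | tree | also all $\sigma(S\cup\{v\})$ | $n\,2^{O(w^2)}$ |
| **This paper** | tree | also all $\sigma(S\cup\{v\})$ | $(m+n)\,2^{w\log w+O(w)}$ |

The earlier algorithms store a probability for each reachability relation on a separator, and there are $2^{\Theta(w^2)}$ such relations. Požar [14] also shows that an exact context-independent summary of a separator must distinguish $2^{\Omega(w^2)}$ states. To our knowledge, no algorithm with dependence $2^{o(w^2)}$ was known, even for one target and a path decomposition.

### 1.2 New results

A *weak order* of a set is a partition of it into a sequence of nonempty blocks. The *ordered Bell number* $F_k$ counts the weak orders of $k$ elements. It is classical [6] that

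$$F_k\sim\frac{k!}{2(\ln 2)^{k+1}},\qquad\text{so}\qquad \log F_k=k\log(\kappa k)+O(\log k),\quad \kappa=\frac1{e\ln 2}. \tag{1}$$

**Theorem 1 (algorithm).** Suppose we are given $G$, the probabilities $p_e$, a seed set $S$, and a tree decomposition of width $w\ge1$ with $O(n)$ bags. Then the values $\Pr[v\in R_S]$ and $\sigma(S\cup\{v\})$, for all $v\in V$, can be computed exactly and deterministically with

$$O\big((n+m)F_{w+1}\big)$$

additions, subtractions and multiplications, and $O((n+m)\,wF_{w+1})$ other RAM steps. For rational probabilities, the bit complexity is $w!\,(1/\ln 2)^w$ times a polynomial in the input length.

Korhonen's algorithm [10] finds a decomposition of width at most $2\,\mathrm{tw}+1$ in time $2^{O(\mathrm{tw})}n$. So $2^{O(\mathrm{tw}\log \mathrm{tw})}(n+m)$ operations suffice when no decomposition is given. Running the greedy algorithm of [8] exactly for $K$ rounds costs $K$ times as much.

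For the lower bounds, recall two standard hypotheses [7]. ETH says that 3-SAT on $N$ variables cannot be solved in time $2^{\delta N}$ for some $\delta>0$. SETH says that there is no $\delta>0$ such that $q$-SAT can be solved in time $O(2^{(1-\delta)N})$ for every $q$.

**Theorem 2 (lower bounds).** Consider simple digraphs with one seed $s$ and all arc probabilities $1/2$, given with a path decomposition of width $w$. Suppose a deterministic algorithm computes $\sigma(\{s\})$ exactly on these instances in time $f(w)\,n^{O(1)}$.

1. If $f(w)=2^{o(w\log w)}$, then ETH fails.
2. If $f(w)=w^{(1-\varepsilon)w}$ for some $\varepsilon\in(0,1)$, then SETH fails.
3. If $f(w)=c^w\,w!$ for some $0<c<1/\ln2$, then the satisfying assignments of Boolean formulas with $N$ variables and at most $2^{\sqrt N}$ leaves can be counted in time $2^{N-\Omega(N/\log N)}$. Consequently $\mathrm{NTIME}[2^{O(n)}]$ does not have non-uniform $\mathrm{NC}^1$ circuits.

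Theorem 1 attains $c=1/\ln 2$. Part 3 is a barrier result: lowering this constant would prove a long-open circuit lower bound.

Our last result is unconditional. Fix a set $B$ and two further vertices $s,t$. A *fragment* is a digraph with arc probabilities whose vertex set contains $B\cup\{s,t\}$. For fragments $J,J'$, let $J\oplus J'$ be their disjoint union with the two copies of $B\cup\{s,t\}$ identified.

**Theorem 3 (exact rank).** If $|B|=k\ge1$, the matrix indexed by fragments with entries $\Pr[s\text{ does not reach }t\text{ in }J\oplus J']$ has rank exactly $4F_k-1$.

Our table for a separator of size $k$ has exactly $4F_k-1$ entries. This is consistent with Požar's bound. There are $2^{\Theta(k^2)}$ distinct reachability behaviours, but they span a vector space of much smaller dimension.

### 1.3 Method and credit

A vertex $v$ is unreachable exactly when some function $x:V\to[0,1]$ is $1$ on the seeds, is $0$ at $v$, and never decreases along a live arc. These functions form a compact convex set. Its Euler characteristic is $1$ if it is nonempty and $0$ otherwise. After taking expectations, the probability of unreachability becomes a signed integral of a product with one factor per arc. Variables can then be eliminated one at a time, remembering only the weak order of the values in a bag.

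Written out globally, this integral is an alternating sum over chains of cuts. Such formulas for network reliability are classical; see Shier [18], Dohmen [4], and the related recursion of Provan and Ball [15]. Our algorithmic contribution is to evaluate the sum locally along a tree decomposition. We use the standard integral with respect to the Euler characteristic [9], junction-tree message passing [17], and the expectation semiring [5].

Lower bounds of the form $2^{\Omega(w\log w)}$ were introduced by Lokshtanov, Marx and Saurabh [11]. Bonamy et al. [3] proved one for directed feedback sets using ordering constraints. The idea of simulating branching programs to exclude very small speedups comes from Abboud et al. [1], and interpolation in reliability reductions goes back to Valiant [19].

## 2. Reachability as a signed integral

### 2.1 Cells

Fix a finite set $V$ and let $B\subseteq V$. Two points of $[0,1]^V$ lie in the same *$B$-cell* if all comparisons among the numbers $0$, $1$ and $x_v$ $(v\in B)$ have the same outcomes at both points. For a $B$-cell $c$, let $d(c)$ be the number of distinct values in the open interval $(0,1)$ among the $x_v$ with $v\in B$.

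For $|B|=k\ge1$, a $B$-cell is specified by a weak order of $B$ and two choices: whether the lowest block has value $0$, and whether the highest block has value $1$. All four combinations occur, except that a single block cannot have both values. So there are $4F_k-1$ cells. For $B=\emptyset$ there is one.

Let $\mathcal A_B$ be the algebra of functions $[0,1]^V\to\mathbb R$ that are constant on each $B$-cell. Such a function is stored as a table with one entry per cell. If $B'\subseteq B$, then $\mathcal A_{B'}\subseteq\mathcal A_B$. The algebra $\mathcal A_\emptyset$ consists of the constants.

### 2.2 The integral

Let $h:[0,1]\to\mathbb R$ be constant on each open interval between consecutive breakpoints $0=b_0<\dots<b_j=1$. Define

$$\int h\,d\chi=\sum_{i=0}^{j}h(b_i)-\sum_{i=1}^{j}h\Big(\frac{b_{i-1}+b_i}{2}\Big).$$

Adding a breakpoint replaces a term $-a$ by $-a+a-a$. So the integral is independent of the breakpoints, and hence linear in $h$. The indicator of a nonempty closed interval, possibly a single point, has integral $1$.

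For $f\in\mathcal A_V$ and $v\in V$, let $I_vf$ be the result of applying this integral to the coordinate $x_v$ with the other coordinates fixed. We regard $I_vf$ as a function on $[0,1]^V$ that does not depend on $x_v$.

Call $P\subseteq[0,1]^V$ *admissible* if it is closed and convex and its indicator $1_P$ lies in $\mathcal A_V$. Intersections of admissible sets are admissible.

**Lemma 4.**

(a) If $f\in\mathcal A_V$ and $g\in\mathcal A_{V\setminus\{v\}}$, then $I_v(gf)=g\,I_vf$ and $I_vg=g$.

(b) The operators $I_v$ map $\mathcal A_V$ to itself and commute. Write $I_U$ for their composition over $v\in U$. If $f\in\mathcal A_B$, then $I_Uf\in\mathcal A_{B\setminus U}$, and on each $(B\setminus U)$-cell $c'$,

$$(I_Uf)(c')=\sum_{B\text{-cells }c\,\subseteq\, c'}(-1)^{d(c)-d(c')}f(c). \tag{2}$$

(c) If $P$ is admissible, then $I_U1_P$ is the indicator of an admissible set. Moreover $I_V1_P=[P\neq\emptyset]$.

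*Proof.* Part (a) follows from linearity and $\int1\,d\chi=1$.

For (b), first let $U=\{v\}$. If $v\notin B$, use (a). If $v\in B$, fix $x\in c'$ and take as breakpoints $0$, $1$ and the values $x_u$ for $u\in B\setminus\{v\}$. The $B$-cells inside $c'$ correspond bijectively to the possible positions of $x_v$: at a breakpoint, or in a gap between consecutive breakpoints. A breakpoint gives $d(c)=d(c')$ and a gap gives $d(c)=d(c')+1$. So (2) is the definition of the integral.

Now apply this to the elements of a general $U$, in any order. Each $B$-cell lies in a unique $B'$-cell for every $B'\subseteq B$, and the signs telescope. The result is (2), which does not depend on the order.

For (c), each line parallel to the $v$-axis meets $P$ in a closed interval or not at all. Thus $I_v1_P$ is the indicator of the set of points that can be moved into $P$ by changing $x_v$. This set is the product of $[0,1]$ with a projection of a compact convex set, so it is closed and convex. Its indicator lies in $\mathcal A_V$ by (b). Iterating proves both claims. ∎

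### 2.3 The identity

Define

$$W_S(x)=\prod_{v\in S}[x_v=1]\ \prod_{e=(u,v)\in E}\big(1-p_e[x_u>x_v]\big).$$

**Lemma 5.** For every $z\in V$,

$$\Pr[z\notin R_S]=I_V\big([x_z=0]\,W_S\big).$$

*Proof.* For a set $L$ of live arcs, let $P_L$ be the set of $x\in[0,1]^V$ satisfying

$$x_z=0,\qquad x_v=1\ \ (v\in S),\qquad x_u\le x_v\ \ ((u,v)\in L).$$

This set is admissible. If a live path leads from $S$ to $z$, the constraints imply $1\le0$, so $P_L$ is empty. Otherwise the indicator vector of $R_S$ lies in $P_L$. Lemma 4(c) therefore gives $[z\notin R_S]=I_V1_{P_L}$.

For fixed $x$, the arc constraints hold exactly when no arc $(u,v)$ with $x_u>x_v$ is live. By independence, $\mathbb E\,1_{P_L}(x)=[x_z=0]\,W_S(x)$. The expectation is a finite sum, so it commutes with $I_V$. ∎

Integrating $x_v$ against the factor $[x_v=0]$ or $[x_v=1]$ substitutes that value for $x_v$. So for a digraph on $X\cup\{s,t\}$, with the convention $x_s=1$ and $x_t=0$,

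$$\Pr[s\text{ does not reach }t]=I_X\prod_{e=(u,v)}\big(1-p_e[x_u>x_v]\big). \tag{3}$$

For example, take the path $s\to a\to t$ with probabilities $p,p'$. The cells $x_a=0$, $x_a=1$ and $0<x_a<1$ contribute $(1-p)+(1-p')-(1-p)(1-p')=1-pp'$.

## 3. The algorithm

### 3.1 Proof of Theorem 1

**Preparation.** Assign each factor of $W_S$ to one bag containing its variables. To do this, root the tree and record the highest bag containing each vertex. The two ends of an arc both lie in the deeper of their two highest bags. This takes $O(wn+m)$ time.

Next replace each node by a path of copies of its bag, so that every node has degree at most three and carries at most one factor. The new tree has $O(n+m)$ nodes. Let $B_i$ be the bag of node $i$, and let $\phi_i\in\mathcal A_{B_i}$ be its factor, or $1$ if it has none. Put $\Phi=\prod_i\phi_i$.

**Messages.** For adjacent nodes $i\sim j$, let $T_{ij}$ be the component containing $i$ after the tree edge $ij$ is deleted. Let $U_{ij}$ be the set of vertices that occur in a bag of $T_{ij}$ but not in $B_j$. By the definition of a tree decomposition, these vertices occur in no bag outside $T_{ij}$, and every other vertex occurring in $T_{ij}$ lies in $B_i\cap B_j$. Define

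$$M_{ij}=I_{U_{ij}}\prod_{l\in T_{ij}}\phi_l\ \in\ \mathcal A_{B_i\cap B_j}.$$

The set $U_{ij}$ is the disjoint union of $B_i\setminus B_j$ and the sets $U_{li}$ for $l\sim i$, $l\ne j$. Only factors in $T_{li}$ depend on the variables in $U_{li}$. So Lemma 4(a,b) gives

$$M_{ij}=I_{B_i\setminus B_j}\Big(\phi_i\prod_{l\sim i,\ l\neq j}M_{li}\Big). \tag{4}$$

One pass towards the root and one pass away from it compute all messages by (4).

Likewise, $V\setminus B_i$ is the disjoint union of the sets $U_{li}$ for $l\sim i$. Hence for every $g\in\mathcal A_{B_i}$,

$$I_V(g\,\Phi)=I_{B_i}\Big(g\,\phi_i\prod_{l\sim i}M_{li}\Big). \tag{5}$$

**Activation probabilities.** For each vertex $v$, evaluate (5) at one bag containing $v$, with $g=[x_v=0]$. By Lemma 5, the result is $1-\Pr[v\in R_S]$.

**Marginal gains.** Run the algorithm again with values in the ring $\mathbb R[\eta]/(\eta^2)$, and with one additional factor $1+\eta[x_z=0]$ for each $z\in V$. Lemma 4(a,b), and hence (4) and (5), hold over this ring by linearity. Each ring operation costs $O(1)$ real operations. The product of all factors is now

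$$\Phi=W_S\cdot\Big(1+\eta\sum_{z\in V}[x_z=0]\Big).$$

Since $[x_v=1]\,W_S=W_{S\cup\{v\}}$, Lemma 5 shows that the coefficient of $\eta$ in $I_V([x_v=1]\,\Phi)$ is

$$\sum_{z\in V}\Pr[z\notin R_{S\cup\{v\}}]=n-\sigma(S\cup\{v\}).$$

So one evaluation of (5) per vertex gives all values $\sigma(S\cup\{v\})$.

**Operation count.** By (2), each evaluation of (4) or (5) is a single pass over the fewer than $4F_{w+1}$ cells of one bag. For each cell we multiply $O(1)$ table entries and add the product, with a sign, to one output entry. There are $O(n+m)$ evaluations, which gives the arithmetic bound.

For the bookkeeping, represent a cell by recording, for each bag vertex, whether its value is $0$ or $1$, and otherwise its rank among the distinct values in $(0,1)$. Restricting a cell to a subset of the bag and computing $d$ take $O(w)$ steps. For each size $k\le w+1$, list the cells once and store their indices in a trie, so that a lookup takes $O(w)$ steps. The lists are generated by inserting one vertex at a time. Building them and the tries takes $O(w^2F_{w+1})$ steps, which is within the bound because $w<n$.

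**Bit complexity.** Let $D$ be the product of the denominators of the $p_e$. Tables that are multiplied together depend on disjoint sets of arcs. So every number computed is a multilinear integer polynomial in the $p_e$, and hence an integer multiple of $1/D$.

Each arc factor equals $(1-p_e)\cdot1+p_e[x_u\le x_v]$. Thus any product of factors of $W_S$ is a convex combination of indicators of admissible sets. By Lemma 4(c), so is every message in the first run, and its entries lie in $[0,1]$. In the second run, the coefficient of $\eta$ in a message is a sum of at most $n$ such functions.

All intermediate numbers therefore have $O(\log D+w\log w+\log n)$ bits. By (1), $F_{w+1}=O(w\cdot w!\,(1/\ln2)^w)$, and the last claim follows. ∎

### 3.2 Short numbers suffice for high accuracy

The algorithm subtracts, so one might expect rounding errors to grow exponentially with the depth of the tree. They do not.

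**Proposition 6.** For $0<\varepsilon<1$, all values $\Pr[v\in R_S]$ can be computed to additive error $\varepsilon$ within the operation bounds of Theorem 1, using fixed-point numbers of $O(w\log w+\log((n+m)/\varepsilon))$ bits.

*Proof.* For $f\in\mathcal A_V$, let $\|f\|$ be the infimum of $\sum_j|\gamma_j|$ over all representations $f=\sum_j\gamma_j1_{P_j}$ with $P_j$ admissible. This quantity is subadditive and submultiplicative, and it is at least $\max|f|$. By Lemma 4(c), $\|I_Uf\|\le\|f\|$. As shown above, $\|\phi_i\|\le1$ and $\|M_{ij}\|\le1$.

A cell of a bag is defined by equalities and at most $w+2$ strict inequalities. Writing each strict inequality as $[a<b]=1-[b\le a]$ shows that the indicator of the cell has norm at most $2^{w+2}$. So rounding all entries of a table to $\tau$ binary places changes it by norm at most

$$\delta=4F_{w+1}\,2^{w+2-\tau}.$$

First round each $p_e$ to $\tau$ places. By coupling, this changes each answer by at most $m2^{-\tau}$. From now on, use the rounded probabilities. Compute each message $\widetilde M_{ij}$ by evaluating (4) exactly on the rounded incoming messages, and then rounding.

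We claim that $\|\widetilde M_{ij}-M_{ij}\|\le(1+\delta)^{|T_{ij}|}-1$. Suppose the incoming errors have norms $\epsilon_l$. Expanding the product in (4) bounds the error before rounding by $\prod_l(1+\epsilon_l)-1$. By induction this is at most $(1+\delta)^{|T_{ij}|-1}-1$. Rounding adds at most $\delta$, which proves the claim.

The same expansion bounds the error in (5) by $(1+\delta)^{O(n+m)}-1$. So a suitable $\tau=O(w\log w+\log((n+m)/\varepsilon))$ makes the total error at most $\varepsilon$. The exact evaluations between roundings use $O(\tau)$ bits. ∎

## 4. Proof of Theorem 3

Keep the convention $x_s=1$, $x_t=0$. For a fragment $J$, let $M_J\in\mathcal A_B$ be the product of its arc factors, integrated over its vertices outside $B\cup\{s,t\}$. By (3) and Lemma 4,

$$\Pr[s\text{ does not reach }t\text{ in }J\oplus J']=\sum_{B\text{-cells }c}(-1)^{d(c)}M_J(c)\,M_{J'}(c). \tag{6}$$

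So the rank is at most the number of $B$-cells, which is $4F_k-1$.

For each $B$-cell $a$, let $J_a$ have vertex set $B\cup\{s,t\}$, with an arc $(u,v)$ of probability $1$ whenever $u\ne v$ and $x_u\le x_v$ holds on $a$. Put $Z(a,c)=M_{J_a}(c)$. Then $Z(a,c)=1$ if every inequality $x_u\le x_v$ that holds on $a$ also holds on $c$, and $Z(a,c)=0$ otherwise.

A cell is determined by the inequalities that hold on it, so this relation is a partial order on cells. In a linear extension of that order, $Z$ is triangular with unit diagonal. By (6), the submatrix indexed by the fragments $J_a$ is $Z\,\mathrm{diag}((-1)^{d(c)})\,Z^{\mathsf T}$, which is nonsingular. ∎

## 5. Proof of Theorem 2

The reduction has three steps. Influence spread computes signed counts of solutions to systems of comparisons (§5.1). Such systems can simulate a small-memory program that reads a weak order (§5.2). Finally, a weak order of $k$ elements can store almost $\log F_k$ bits in a way that such a program can decode (§5.3).

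### 5.1 Forms

A *form* on a variable set $X$ is an expression

$$H(x)=\gamma_0+\sum_{u,v\in X\cup\{s,t\}}\gamma_{uv}\,[x_u>x_v]$$

with integer coefficients, where again $x_s=1$ and $x_t=0$. Terms with $u=v$ vanish and are discarded. The *weight* of $H$ is the sum of the absolute values of its coefficients. The *graph* of $H$ has vertex set $X$, with an edge between $u,v\in X$ whenever $\gamma_{uv}\neq0$. Put

$$\chi(H)=\sum_{X\text{-cells }c:\ H(c)=0}(-1)^{d(c)}.$$

**Lemma 7.** Let $H$ be a form of weight $L$, given with a path decomposition of its graph of width $w_0$. Then $\chi(H)$ can be computed using $2(L+1)^2$ influence-spread queries, in time polynomial in $L$ and the size of the decomposition. Each query is an instance as in Theorem 2, with a path decomposition of width at most $w_0+3$.

*Proof.* Write $H=\gamma_0+H^+-H^-$, where $H^+$ collects the comparison terms with positive coefficients and $-H^-$ those with negative coefficients. Define

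$$Q(y,z)=\sum_{X\text{-cells }c}(-1)^{d(c)}\,y^{H^+(c)}z^{H^-(c)}.$$

This polynomial has degree at most $L$ in each variable. The number $\chi(H)$ is the sum of its coefficients of $y^az^b$ over all $a,b$ with $\gamma_0+a-b=0$.

For $1\le i,j\le L+1$, build a digraph $G_{ij}$ starting from the vertices $X\cup\{s,t\}$. If $\gamma_{uv}>0$, add $i\gamma_{uv}$ paths of length two from $u$ to $v$. If $\gamma_{uv}<0$, add $j|\gamma_{uv}|$ such paths. Every path has its own new middle vertex, and every arc has probability $1/2$. The digraph is simple.

For reachability among the original vertices, each path acts as an independent arc of probability $1/4$. By (3) and (2),

$$\Pr[s\text{ does not reach }t\text{ in }G_{ij}]=Q\big((3/4)^i,(3/4)^j\big).$$

Adding a new vertex $t'$ and an arc $(t,t')$ of probability $1/2$ increases $\sigma(\{s\})$ by exactly $\frac12\Pr[s\text{ reaches }t]$. So two queries give each displayed value. Exact interpolation on this $(L+1)\times(L+1)$ grid recovers $Q$ in polynomial time.

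To obtain the decompositions, add $s$ and $t$ to every bag. Then, for each middle vertex and for $t'$, take one of these bags that contains its neighbours, insert a copy next to it, and add the vertex to the copy. ∎

### 5.2 Simulating comparison programs

A *comparison program* has inputs $x_1,\dots,x_k\in(0,1)$, a memory of $\lambda\ge1$ bits that are initially zero, and a fixed list of $\ell\ge1$ steps. Step $j$ consists of two input indices $u_j,v_j$ and a table

$$\delta_j:\{0,1\}^{\lambda+1}\to\{0,1\}^\lambda.$$

It replaces the memory $\mu$ by $\delta_j(\mu,[x_{u_j}>x_{v_j}])$. The program accepts if the first memory bit is $1$ at the end.

Acceptance depends only on the weak order $\pi$ of the inputs. The *signed count* of the program is the sum of $(-1)^{|\pi|}$ over the accepted weak orders, where $|\pi|$ is the number of blocks.

**Lemma 8.** Given a comparison program, one can construct a form $H$ such that $\chi(H)$ is its signed count, together with a path decomposition of the graph of $H$ of width $k+O(\lambda)$. The weight of $H$ and the construction time are polynomial in $k$, $\ell$ and $2^\lambda$.

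*Proof.* A *penalty* for a condition is a form that is nonnegative on the whole cube and vanishes exactly where the condition holds. A sum of penalties is a penalty for the conjunction of their conditions. We start with the following penalties.

| Condition | Penalty |
|---|---|
| $a\le b$ | $[a>b]$ |
| $a<b$ | $1-[b>a]$ |
| $a\in\{0,1\}$ | $[a>0]+[1>a]-1$ |

The first two rows also provide penalties for $a=0$, for $a=1$ and for $0<a<1$.

We use the following rule to add further conditions.

> $(\ast)$ Let $P$ be a penalty, and let $g$ be a form of weight $K$ with $g\ge0$ wherever $P=0$. Then $(K+1)P+g$ is a penalty for "$P=0$ and $g=0$".

Indeed, where $P\neq0$ we have $P\ge1$ and $g\ge-K$, so the sum is positive.

*NAND gadget.* Start with the penalty for $y_1,y_2,y_3\in\{0,1\}$. On Boolean values, $y=[y>0]$ and $yy'=[y>0]-[y>y']$. So every integer quadratic polynomial agrees with a form on Boolean values. Put $z=1-y_3$. Rosenberg's polynomial [16]

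$$y_1y_2-2y_1z-2y_2z+3z$$

is nonnegative on Boolean values and vanishes exactly when $z=y_1y_2$. By $(\ast)$, there is a penalty of constant weight for "$y_1,y_2,y_3$ are Boolean and $y_3=\mathrm{NAND}(y_1,y_2)$".

*Comparison gadget.* Let $x,x'$ be inputs, and let $a,y$ be new variables. Start with the penalty for

$$0<x<1,\qquad 0<x'<1,\qquad y\in\{0,1\},\qquad a\le x',\qquad a<x,\qquad a\le y.$$

Apply $(\ast)$ with the following three forms, in order.

1. The form $[a>0]+[x'>a]-1$ is nonnegative because $x'>0$. Given $a\le x'$, it vanishes exactly when $a\in\{0,x'\}$.
2. The form $[x>x']-[a>0]$ is now nonnegative, because $a>0$ implies $x'=a<x$.
3. The form $[y>0]-[a>0]$ is nonnegative because $a\le y$.

The resulting penalty has constant weight. For all $x,x'\in(0,1)$ it vanishes at exactly one pair $(a,y)$, namely

$$(a,y)=\begin{cases}(x',1)&\text{if }x>x',\\ (0,0)&\text{if }x\le x'.\end{cases} \tag{7}$$

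In particular, $y=[x>x']$.

*Assembly.* Each table $\delta_j$ can be evaluated by $2^{O(\lambda)}$ NAND instructions on $O(\lambda)$ one-bit registers. To do so, evaluate a disjunctive normal form for each output bit, one term at a time, using $O(1)$ scratch registers. Then copy the outputs into the memory registers. The whole program thus becomes a sequence of $\ell\,2^{O(\lambda)}$ instructions. Each writes into one register either the NAND of two registers or a comparison of two inputs.

Create a variable for each input and for the initial content of each register. For each instruction, create a fresh variable for the value written. For a comparison instruction, also create the auxiliary variable $a$. Let $H$ be the sum of

- the penalties for $0<x_i<1$, for $1\le i\le k$;
- the penalties forcing the initial register contents to be $0$;
- the gadget of each instruction;
- the penalty forcing the final accepting bit to be $1$.

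Use one bag per instruction. It contains all $k$ inputs, the variables held in the registers just before the instruction, and the at most two fresh variables. Every variable occurs in a consecutive run of bags, and the variables of each penalty lie in a common bag. This is a path decomposition of width $k+O(\lambda)$.

By induction over the instructions, an input $x\in(0,1)^k$ extends to a zero of $H$ exactly when it is accepted, and then the extension is unique. By (7), every additional variable equals $0$, $1$ or one of the inputs, and which of these holds depends only on the weak order $\pi$ of $x$. So the cells on which $H$ vanishes correspond bijectively to the accepted weak orders, and $d(c)=|\pi|$ for corresponding $c$ and $\pi$. Hence $\chi(H)$ is the signed count. ∎

### 5.3 Storing an assignment in a weak order

Our formulas have arbitrary binary gates and have literals at the leaves.

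**Lemma 9.** Let $\varphi$ be a formula with $N$ variables and at most $2^{\sqrt N}$ leaves, where $N$ is sufficiently large. There is an integer $r$ with $N=\Theta(r^3\log r)$, and a comparison program with $k=r^3$ inputs and $\lambda=\Theta(r^2\log r)$ memory bits, such that:

- $\log F_k=N+O(r^2\log r)$;
- the absolute value of the signed count is the number of satisfying assignments of $\varphi$;
- the program has length $2^{O(\lambda)}$ and can be constructed in time $2^{O(\lambda)}$.

*Proof.* **Parameters.** We use two kinds of words, both of length $r^2$.

A *balanced word* is a word over $\{1,\dots,r\}$ that uses every letter exactly $r$ times. Their number is $A=(r^2)!/(r!)^r$. By Stirling's formula,

$$\log A=r^2\log r+O(r\log r).$$

An *onto word* is a word over $\{1,\dots,b\}$ that uses every letter. Choose $b\le r^2$ to maximize the number $C$ of onto words. Summed over all $b$, these numbers give $F_{r^2}$. So $F_{r^2}/r^2\le C\le F_{r^2}$, and (1) gives

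$$\log C=r^2\log(\kappa r^2)+O(\log r).$$

Consequently

$$N_r:=r\big(\lfloor\log A\rfloor+\lfloor\log C\rfloor\big)=r^3\log(\kappa r^3)+O(r^2\log r). \tag{8}$$

Take the least $r$ with $N_r\ge N$. Then $N_{r-1}<N\le N_r$, and $N_r-N_{r-1}=O(r^2\log r)$ by (8). Together with (1), this gives $N=\Theta(r^3\log r)$ and $\log F_{r^3}=N+O(r^2\log r)$.

**Encoding.** Divide the $k=r^3$ input indices into $r$ fixed groups of size $r^2$. Given a weak order, let $\rho(u)\ge1$ be the position of the block containing $u$. Write

$$\rho(u)=(\mathrm{band}(u)-1)\,b+\mathrm{off}(u),\qquad 1\le\mathrm{off}(u)\le b.$$

For $1\le i\le r$, define two words, each read in increasing order of input index:

- $\alpha_i$ lists the bands of the elements of group $i$;
- $\beta_i$ lists the offsets of the elements whose band is $i$.

Call the weak order *good* if every $\alpha_i$ is a balanced word and every $\beta_i$ is an onto word.

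Good weak orders correspond bijectively to tuples of $r$ balanced words and $r$ onto words. Indeed, the balanced words determine the band of every element, and they put exactly $r^2$ elements in each of the bands $1,\dots,r$. The onto words then determine all offsets. The resulting map $\rho$ is onto $\{1,\dots,rb\}$, so it comes from a unique weak order. In particular, every good weak order has exactly $rb$ blocks.

Since $N\le N_r$, we can distribute the variables of $\varphi$ among the $2r$ words so that each $\alpha_i$ receives at most $\lfloor\log A\rfloor$ variables and each $\beta_i$ at most $\lfloor\log C\rfloor$. Number the words of each kind lexicographically, starting from $0$.

Call a good weak order *valid* if each of its $2r$ words has number less than $2^j$, where $j$ is the number of variables that word received. The $j$ binary digits of the number give the values of those variables. This is a bijection between valid weak orders and assignments.

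**Program.** The program accepts exactly the valid weak orders whose assignment satisfies $\varphi$. All of them have $rb$ blocks, so the signed count is $(-1)^{rb}$ times the number of satisfying assignments. It remains to implement this within the stated resources.

The position $\rho(u)$ is the number of indices $v$ such that $x_v\le x_u$ and no index $v'<v$ has $x_{v'}=x_v$. It can be computed by a fixed sequence of $O(k^2)$ comparisons with $O(\log k)$ bits of memory.

Any one of the $2r$ words can therefore be computed by a fixed sequence of $O(k^3)$ steps. Go through $u=1,\dots,k$, compute $\rho(u)$, and append a letter to a buffer when appropriate. Set a permanent rejection flag if a position exceeds $rb$ or the word would exceed $r^2$ letters. The buffer needs $O(r^2\log r)$ bits. Once a word is in the buffer, one table lookup checks its conditions or extracts a specified digit of its number.

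The program first checks the $2r$ words one after another, reusing the buffer. It then evaluates $\varphi$ depth first, taking the child with more leaves first at every gate. A value is kept on the stack only while a subformula with at most half as many leaves as its parent is being evaluated. So the stack needs $O(\sqrt N)=O(r^2)$ bits. At each leaf, the program recomputes the relevant word and extracts the variable.

The sequence of comparisons does not depend on the input. The memory is $\lambda=\Theta(r^2\log r)$ bits, and the length is $O((2^{\sqrt N}+r)k^3)=2^{O(\lambda)}$. The parameters and all tables can be computed in time $2^{O(\lambda)}$ by enumerating words and memory states. ∎

### 5.4 Conclusion of the proof

Let $\varphi$ have $N$ variables and at most $2^{\sqrt N}$ leaves. Apply Lemmas 9, 8 and 7 in turn. They count the satisfying assignments of $\varphi$ in time $2^{O(\lambda)}$, using $2^{O(\lambda)}$ influence-spread queries, each of size $2^{O(\lambda)}$.

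Every bag in a query contains the $k$ inputs and $s,t$. So its decomposition has width $w$ with $k\le w\le k+O(\lambda)$. Since $\lambda\log k=O(r^2\log^2r)=O(N^{3/4})$, equation (1) and Lemma 9 give

$$\log F_w=N+O(N^{3/4}),\qquad w\log w=(1+o(1))N,\qquad w=\Theta(N/\log N).$$

With the assumed algorithm, the total time is $2^{O(N^{3/4})}$ times the largest value of $f(w)$ over the queries. For fixed $q$, a $q$-CNF formula without repeated clauses has $O(N^q)$ leaves, so the reduction applies to it for large $N$.

1. If $f(w)=2^{o(w\log w)}$, the time is $2^{o(N)}$. This refutes ETH.
2. If $f(w)=w^{(1-\varepsilon)w}$, the time is $2^{(1-\varepsilon+o(1))N}$ for every $q$. This refutes SETH.
3. If $f(w)=c^ww!$ with $c\ln2<1$, then $f(w)=O((c\ln2)^wF_w)$ by (1). The time is
$$2^{N+O(N^{3/4})-\Omega(w)}=2^{N-\Omega(N/\log N)}.$$

For the last assertion of part 3, we use the following theorem of Williams [20, 21], in the form used for Corollary 2 of [1]:

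> If, for every constant $a$, satisfiability of formulas with $N$ variables and size $N^a$ can be decided in time $O(2^N/N^a)$, then $\mathrm{NTIME}[2^{O(n)}]$ does not have non-uniform polynomial-size circuits of logarithmic depth.

The running time in part 3 satisfies this hypothesis. ∎

## References

1. A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. STOC 2016. arXiv:1511.06022.
2. A. Amarilli, P. Bourhis, P. Senellart. Provenance circuits for trees and treelike instances. ICALP 2015.
3. M. Bonamy, Ł. Kowalik, J. Nederlof, M. Pilipczuk, A. Socała, M. Wrochna. On directed feedback vertex set parameterized by treewidth. WG 2018. arXiv:1707.01470.
4. K. Dohmen. Inclusion-exclusion and network reliability. *Electronic Journal of Combinatorics* 5 (1998), R36.
5. J. Eisner. Parameter estimation for probabilistic finite-state transducers. ACL 2002.
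6. P. Flajolet, R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
7. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *Journal of Computer and System Sciences* 62 (2001).
8. D. Kempe, J. Kleinberg, É. Tardos. Maximizing the spread of influence through a social network. KDD 2003.
9. D. A. Klain, G.-C. Rota. *Introduction to Geometric Probability*. Cambridge University Press, 1997.
10. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
11. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM Journal on Computing* 47 (2018).
12. T. Maehara, H. Suzuki, M. Ishihata. Exact computation of influence spread by binary decision diagrams. WWW 2017.
13. K. Nakamura, M. Nishino. Linear-time exact computation of influence spread on bounded-pathwidth graphs. SWAT 2026. arXiv:2604.13526.
14. M. Požar. Exact greedy influence maximization in linear time on bounded-treewidth graphs. arXiv:2609.19960, 2026.
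15. J. S. Provan, M. O. Ball. Computing network reliability in time polynomial in the number of cuts. *Operations Research* 32 (1984).
16. I. G. Rosenberg. Reduction of bivalent maximization to the quadratic case. *Cahiers du Centre d'Études de Recherche Opérationnelle* 17 (1975).
17. G. Shafer, P. P. Shenoy. Probability propagation. *Annals of Mathematics and Artificial Intelligence* 2 (1990).
18. D. R. Shier. *Network Reliability and Algebraic Structures*. Oxford University Press, 1991.
19. L. G. Valiant. The complexity of enumeration and reliability problems. *SIAM Journal on Computing* 8 (1979).
20. R. Williams. Improving exhaustive search implies superpolynomial lower bounds. *SIAM Journal on Computing* 42 (2013).
21. R. Williams. Nonuniform ACC circuit lower bounds. *Journal of the ACM* 61 (2014).
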